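# Exact Susceptibility Variations in 1+1 Dimensional Vortex Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $k$ non-crossing flux lines in a planar random potential, held at two point contacts. For every $k$ and every temperature, we prove that the sample-to-sample variance of the tilt susceptibility is given exactly by two derivatives of the mean free energy. The fractional variance obeys upper and lower bounds that do not depend on the system size. After averaging over sample length, these bounds become exact at both ends of the glass phase. The distribution of the susceptibility has a stretched exponential tail with exponent exactly $1/2$. No replicas are used.

---

A pinned planar vortex array has a magnetic response that differs from sample to sample [1]. Hwa and Fisher [2] predicted from a one-loop calculation that these variations survive in large samples:

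$$\mathrm{var}[\chi]/\overline{\chi}^{\,2}\simeq D|\tau| ,\tag{1}$$

where $\tau$ is the small reduced distance from the glass transition. Zeng, Leath and Hwa [3] confirmed (1) in simulations of a disordered dimer model. They also found that the distribution of $\chi$ peaks at zero at low temperature, and fitted its tail to $\exp(-B\chi^\alpha)$ with $\alpha=0.5(2)$.

The replica Bethe ansatz has since given free-energy cumulants and scaling forms for line lattices [4], and this programme remains active [5]. The closest results are those of De Luca and Le Doussal [6] for a *single* line. Using replicas, they expressed the second moment of the response studied below through the mean free energy, and remarked that they had found no direct derivation. They also obtained its tail for a very long line. For many lines, Dauvergne and Syed [7] recently proved the formula for the mean. We know of no published result that controls the variance of a many-line susceptibility throughout the glass phase.

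Here we do this for an array between point contacts. The main results are the exact sum rule (15), the size-independent bounds (22) and (23), and the tail (13).

**The Model:** Consider $k$ non-crossing lines of tension $\epsilon$ and length $L$ at temperature $T$, in a white-noise potential of strength $\Delta$. In thermal units the only parameter is the length $t=\epsilon\Delta^2L/T^5$. The lines enter at the origin and leave at transverse position $y$. Their partition function is [8]

$$Z_k(t,y)=\frac{\prod_{i<k}i!}{t^{k(k-1)/2}}\,\frac{e^{-ky^2/2t}}{(2\pi t)^{k/2}}\,\Big\langle :\!\exp\sum_{i=1}^k\int_0^t\xi(z,B_i(z))\,dz\!:\Big\rangle .\tag{2}$$

The bracket averages over non-crossing Brownian bridges, $\xi$ is unit white noise, the colons denote Wick ordering, and $Z_0=1$. This is the weak-noise limit of lattice lines for a broad class of disorder distributions [9].

Let the entrance be at position $x$. Then $\partial_x\ln Z_k$ is the sum of the entrance slopes. For a smooth potential, $Z_k$ is a Wronskian and satisfies [8]

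$$\partial_x\partial_y\ln Z_k=\frac{Z_{k+1}Z_{k-1}}{Z_k^2}\equiv R_k .\tag{3}$$

The response of the mean entrance slope to the imposed tilt $y/t$ is therefore

$$\chi=wR_k,\qquad w\equiv t/k\equiv 1/J .$$

For white noise we take the ratio in (3) as the definition. The same quantity measures the longitudinal response. Up to a constant, $-T\ln\chi$ is the second difference of the free energy in $k$, which is the field interval between successive vortex entries.

Large samples correspond to $k,t\to\infty$ at fixed $w$, and low temperature to large $w$. We write $\mathrm E$ or an overline for the disorder average.

The functions $H_j(y)=\ln(Z_j/Z_{j-1})$ form the KPZ line ensemble [10,11], and $R_j=e^{H_{j+1}-H_j}$. Their joint law is even in $y$ and obeys the statistical tilt symmetry

$$H_j(y_0+y)\ \overset{d}{=}\ H_j(y)-y\,y_0/t-y_0^2/2t .\tag{4}$$

**The Method:** We approximate (2) by the O'Connell–Yor polymer with $N$ rows and duration $\theta$. Its logarithmic partition functions are the partial sums of a process $X(\theta)\in\mathbb R^N$. We use two published results.

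(i) By Theorem 3.1 of [12], $X$ is a diffusion with generator $\frac12\nabla^2+\nabla\ln\psi\cdot\nabla$. Here $\psi=\psi_N$ solves $\frac12\nabla^2\psi=\psi\sum_je^{x_{j+1}-x_j}$ and satisfies

$$\psi_N(x)=\int Q\,\psi_{N-1}(\tilde x)\,d\tilde x,\qquad Q=\exp\Big[-\sum_{j<N}(r_j+s_j)\Big],\tag{5}$$

with $r_j=e^{\tilde x_j-x_j}$ and $s_j=e^{x_{j+1}-\tilde x_j}$. At time $\theta$, the systems with $N$ and $N-1$ rows can be realized with joint density $\Theta(x)\,Q\,\psi_{N-1}(\tilde x)$.

(ii) For large $\nu$, put

$$\mu=\nu+\tfrac12,\quad N=\lfloor\nu^2t\rfloor,\quad\theta=N/\nu+y,\quad H_j=X_j-\mu\theta+N\ln\nu .\tag{6}$$

At fixed $t$, these $H_j$ converge in law to the KPZ line ensemble, locally uniformly in $y$ [10,11]. Their one-point laws are tight uniformly on compact sets of $(t,y)$, because Theorem 1.2 of [11] covers any sequence with $\theta^2/N\to t$.

We also use log-concavity, which Wu [13] exploited for these ensembles. By Prékopa's theorem [14], $\psi$ is log-concave. So is $\Theta$, which is obtained in [12] as a limit of Feynman–Kac kernels. A tight family of log-concave variables has a uniform exponential moment [14]. Hence the $H_j$ have bounded moments, and their means converge.

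*Shifts.* Let $\varphi_j(y)$ be continuous, piecewise smooth and compactly supported, with finitely many nonzero components. Put

$$S[\varphi]=\sum_j\int\Big[\varphi_j'\,dH_j+\tfrac12\varphi_j'^2\,dy+R_j\big(e^{\varphi_{j+1}-\varphi_j}-1\big)dy\Big].$$

The Cameron–Martin formula and the Gibbs property [10] give, at finite $\nu$ and in the limit,

$$\mathrm E\big[G(H+\varphi)\,e^{-S[\varphi]}\big]=\mathrm E\,G(H).\tag{7}$$

Let $S_1$ be the part of $S$ linear in $\varphi$. Expanding (7), which is justified by (9) below, gives

$$\mathrm E[GS_1]=\mathrm E\,\partial_\varphi G,\qquad \mathrm E S_1^2=\sum_j\int\big[\varphi_j'^2+\overline{R_j}\,(\varphi_{j+1}-\varphi_j)^2\big]dy .\tag{8}$$

Let $F_j=\mathrm E(H_1+\dots+H_j)$. Taking $G=1$ and shifting the first $j$ functions equally gives $\partial_y^2F_j=-\overline{R_j}$. In the limit, (4) then gives $\overline{R_j}=j/t$, as found in [7]. Thus $\overline\chi=1$ and $V\equiv\mathrm{var}[\chi]$ is the fractional variance.

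*A convexity bound.* For bounded, compactly supported, piecewise smooth $u_j(y)$ and $g_j(y)$,

$$\mathrm E\exp\sum_j\int\Big[u_j\,d(H_j-\overline{H_j})+\big(-\tfrac12u_j^2+(1-e^{g_j})R_j+g_j\overline{R_j}\big)dy\Big]\le1 .\tag{9}$$

To prove this at finite $\nu$, omit the two terms containing overlines. The remaining average is the partition function of Brownian paths with drifts $u_j$, interactions $e^{g_j+x_{j+1}-x_j}$, and end weights $\Theta$ and $\psi$. Its integrand is jointly log-concave in $(u,g)$ and the undrifted paths. By Prékopa's theorem, its logarithm is concave in $(u,g)$, and so lies below its tangent at zero. That inequality is (9). Fatou's lemma carries it to the limit.

Now take $b(y)\ge0$ with $\int b=p$, and set $u(y)=p\,\mathbf 1_{y>0}-\int_{-\infty}^yb$ and $\eta=\ln R_k$. For $0<\lambda(y)<1$ on the support of $b$,

$$p\,\eta(0)=\int b\eta\,dy-\int u\,d\eta,\qquad b\eta\le\lambda R_k+b\ln(b/\lambda)-b .$$

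Applying (9) with $u_k=-u_{k+1}=u$ and $e^{g_k}=1-\lambda$ yields

$$\ln\mathrm E R_k(0)^p\le\int\big[u^2+b\ln(b/\lambda)-b-\overline{R_k}\ln(1-\lambda)\big]dy-\int u\,d\overline\eta .\tag{10}$$

The $F_j$ are concave in $y$ and locally bounded. With $\lambda=\frac12$ on a bounded interval, (10) therefore bounds every moment of every $R_j$, uniformly in $\nu$.

*Momenta.* Put $q_j=\partial/\partial x_j-\mu$. For a polynomial $O$ in the $R_j$ and $q_j$, with the $R_j$ on the left, define $\omega(O)=\mathrm E[(O\psi/\psi)(X)]$.

Let $\varphi$ be a compactly supported shift on $[y,\infty)$ with $\varphi(y)=v$, and let $S_+$ be $S$ restricted to this half-line. The Feynman–Kac and Cameron–Martin formulas give

$$e^{-\mu\sum_jv_j}\,\psi(X+v)/\psi(X)=\mathrm E\big[e^{-S_+[\varphi]}\,\big|\,X\big].\tag{11}$$

Differentiating in $v$ shows that $O\psi/\psi$ is the conditional mean of a polynomial in the $R_j$, their integrals and the increments of the $H_j$. It therefore has bounded moments, and $\omega(O)$ converges boundedly as $\nu\to\infty$. In the limit, (4) adds $(y/t)\sum_jv_j$ to $S_+$, so that

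$$\omega_y\big(O(q)\big)=\omega_0\big(O(q-y/t)\big).\tag{12}$$

**Exact results:** We begin with the distribution of $\chi$. For all $k$, $t$ and $c>0$,

$$\mathrm P(\chi>c)\le\exp\Big[-\frac{4(\sqrt c-\pi)}{\sqrt w}\Big],\qquad\lim_{c\to\infty}\frac{\ln \mathrm P(\chi>c)}{\sqrt c}=-\frac4{\sqrt w}.\tag{13}$$

Thus $\alpha=1/2$ and $B=4/\sqrt w$, at every temperature and size.

For the upper bound, use (10) in the limit, where $\overline\eta$ is constant. Choosing $\lambda=b/(b+J)$ gives

$$\ln\mathrm E\chi^p\le\int\big[u^2+(b+J)\ln(1+b/J)-b\big]dy .\tag{14}$$

Take $b=(|y|+2/p)^{-2}$, which is allowed by truncation. Then

$$\int u^2=\int b=p,\qquad \int b\ln b=2p\ln(p/2)-2p,$$

$$\int\big[b\ln(1+J/b)+J\ln(1+b/J)\big]\le4\pi\sqrt J .$$

Hence $\mathrm ER_k^p\le e^{4\pi\sqrt J}(p/2e)^{2p}$. Markov's inequality with $p=2\sqrt{Jc}$ gives the bound.

For the matching lower bound, choose $\ell$ with $\ell^{-2}$ in the support of $R_k(0)$. Apply (7) with

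$$\varphi_{k+1}=-\varphi_k=\ln\frac{\ell+y_0}{|y|+y_0}\quad\text{on }|y|\le\ell,$$

and let $y_0\to0$. This shift multiplies $R_k(0)$ by at least $\ell^2/y_0^2$. The terms of $S$ containing $R_{k\pm1}$ are nonpositive, and the stochastic integrals are $O(y_0^{-1/2})$ by (9). So, in probability,

$$y_0S\le2+2\ell^2R_k(0)+o(1).$$

Restricting to the event $|\ell^2R_k(0)-1|<\delta$ gives

$$\mathrm P\big(R_k>(1-\delta)/y_0^2\big)\ge{\rm const}\cdot e^{-(4+3\delta)/y_0}.$$

Letting $\delta\to0$ completes the proof of (13).

We turn to the variance. Let $f(t)=\overline{\ln Z_k(t,0)}$. For all $k\ge1$ and $t>0$,

$$\boxed{\ V=-\frac{2}{k^2}\,\frac{d}{dt}\Big(t^2\,\frac{df}{dt}\Big)-1\ }\tag{15}$$

Since $t\propto\Delta^2L/T^5$, the fluctuations of the response are fixed by the mean thermodynamics. For $k=1$, (15) is the replica result of [6]. We prove it in four steps, by removing one row.

*Step 1: exact identities.* A tilde denotes the system with $N-1$ rows at the same $\theta$. By (6), it sits at $(t-\nu^{-2},\,y+\nu^{-1})$. Sums run over $1\le j\le k$, and $\sum^*$ gives weight $\frac12$ to $j=k$. Put $a_j=r_j-\mu$ and $s_0=0$, and note that $R_j=r_js_j$ and $\tilde R_j=r_{j+1}s_j$. Define

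$$F=F_k,\qquad P=\omega\Big(\sum q_j\Big)=\partial_yF,\qquad\mathcal E=\omega\Big(\tfrac12\sum q_j^2-{\sum}^*R_j\Big).$$

For $P$ and $\mathcal E$, let the $q_j$ act on $Q$ in (5). For $\tilde P$ and $\tilde{\mathcal E}$, integrate by parts in $\tilde x$. This gives

$$\begin{aligned}P&=\sum\mathrm E(a_j-s_{j-1}),\qquad\tilde P=\sum\mathrm E(a_j-s_j),\\2\mathcal E&=\sum\mathrm E\big[(a_j-s_{j-1})^2-r_j-s_{j-1}\big]-2{\sum}^*\mathrm E\,r_js_j,\\2\tilde{\mathcal E}&=\sum\mathrm E\big[(a_j-s_j)^2-r_j-s_j\big]-2{\sum}^*\mathrm E\,r_{j+1}s_j .\end{aligned}\tag{16}$$

The differences telescope:

$$P-\tilde P=\mathrm Es_k,\qquad2(\mathcal E-\tilde{\mathcal E})=\mathrm E\big[R_k+\tilde R_k-2\nu s_k-s_k^2\big].$$

Introduce $\mathcal DG=\nu^2\big[G-\tilde G+\partial_y(G+\tilde G)/2\nu\big]$. Since $\partial_y^2F=-\overline{R_k}$, we obtain

$$\nu^2\,\mathrm Es_k^2=-2\nu\,\partial_y\mathcal DF-2\nu^2(\mathcal E-\tilde{\mathcal E}).\tag{17}$$

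Next define polynomials $h_m(r)=e^r(-r\partial_r-\mu)^me^{-r}$, so that $h_1=a$ and $h_2=a^2-r$ with $a=r-\mu$. Let $A_m=\sum\mathrm Eh_m(r_j)$. Adding the expressions in (16) gives

$$\begin{aligned}A_1&=\tfrac12(P+\tilde P)+{\sum}^*\mathrm Es_j,\\A_2&=\mathcal E+\tilde{\mathcal E}+{\sum}^*\mathrm E\big[(2\nu+2)s_j-s_j^2\big]+\Lambda,\\\Lambda&=2\sum_{j<k}\mathrm E\,s_j(a_j+a_{j+1})+\tfrac12\mathrm E\,s_k(3a_k+a_{k+1}).\end{aligned}\tag{18}$$

*Step 2: orders of magnitude.* Here $O(\cdot)$ refers to every moment norm, locally uniformly in $(t,y)$. We show by induction on $j$ that $\ln(r_j/\mu)=O(\nu^{-1/2})$ and $s_j=O(1/\nu)$.

Given the bound on $s_{j-1}$, we have $\mathrm E(a_j-s_{j-1})=\omega(q_j)=O(1)$. Also,

$$\mathrm E(a_j-s_{j-1})^2=\omega(q_j^2)+\mathrm E(r_j+s_{j-1})=O(\nu).$$

So $\sqrt\nu\,\ln(r_j/\mu)$ is tight. It is log-concave, and thus has a uniform exponential moment. Consequently

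$$s_j=R_j/r_j=(R_j/\nu)\big[1-a_j/\nu+O(1/\nu)\big],$$

which closes the induction.

It follows that $h_m(r_j)=O(\nu^{m/2})$. The Leibniz rule gives

$$q_j^mQ/Q=h_m(r_j)-m\,s_{j-1}h_{m-1}(r_j)+O(\nu^{(m-4)/2}).$$

In particular, $\mathrm Eh_m(r_j)=O(1)+O(\nu^{(m-3)/2})$. Moreover, $\mathrm E[R_jh_2(r_i)]=O(1)$ and $\mathrm E[R_ja_ja_{j+1}]=O(1)$, because these differ by $O(\nu^{-1/2})$ from $\omega(R_jq_i^2)$ and $\omega(R_jq_jq_{j+1})$. Using the expansion of $s_j$, we find for $i=j,j+1$

$$A_3=\sum\omega(q_j^3)+O(\nu^{-1/2}),\qquad\nu\,\mathrm E\,s_ja_i=\omega(R_jq_i)-\delta_{ij}\overline{R_j}+O(\nu^{-1/2}).\tag{19}$$

*Step 3: the free energy of one row.* By (6), $F-\tilde F=-\sum\mathrm E\ln(r_j/\nu)$. Replace $\ln r$ by its Taylor polynomial of degree six at $\mu$. The error is $O(\nu^{-7/2})$. Write this polynomial as $\sum_{m\le6}c_mh_m$.

To find the $c_m$, average over a Gamma variable of shape $z$. This sends $h_m$ to $(z-\mu)^m$ and $\ln r$ to the digamma function $\Psi(z)$. Taking $m$ derivatives at $z=\mu$ inserts a factor of order $\nu^{-m/2}$ into the average. Hence

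$$c_m=\Psi^{(m)}(\mu)/m!+O(\nu^{-(7+m)/2}).$$

By Step 2, the terms with $m\ge4$ contribute $O(\nu^{-7/2})$. Since $\Psi(\nu+\frac12)=\ln\nu+1/24\nu^2+O(\nu^{-4})$,

$$F-\tilde F=-\frac k{24\nu^2}-\Big(\frac1\nu-\frac1{12\nu^3}\Big)A_1+\frac{A_2}{2\nu^2}-\frac{A_3}{3\nu^3}+O(\nu^{-7/2}).$$

Inserting (18) gives

$$\begin{aligned}\mathcal DF&=-\frac k{24}+\frac{\mathcal E+\tilde{\mathcal E}}2+\frac{\mathcal C}\nu+O(\nu^{-3/2}),\\\mathcal C&=\frac{A_1}{12}+\nu{\sum}^*\mathrm Es_j+\frac{\nu\Lambda}2-\frac{A_3}3 .\end{aligned}\tag{20}$$

*Step 4: the limit.* If $G$ converges boundedly, then $\mathcal DG\to\partial_tG$ as a distribution in $(t,y)$. This follows by moving $\mathcal D$ onto a test function and Taylor expanding.

Substituting (20) into (17) gives

$$\nu^2\mathrm Es_k^2=-2\mathcal D\mathcal E-2\partial_y\mathcal C+\partial_yO(\nu^{-1/2}).$$

The left side tends to $\overline{R_k^2}$. In the limit, therefore,

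$$\partial_tF=\mathcal E-k/24,\qquad\overline{R_k^2}=-2\partial_t\mathcal E-2\partial_y\mathcal C .\tag{21}$$

By (19), up to terms independent of $y$, the limit of $\mathcal C$ is

$$\frac P{12}+\sum_{j<k}\omega\big(R_j(q_j+q_{j+1})\big)+\tfrac14\,\omega\big(R_k(3q_k+q_{k+1})\big)-\tfrac13\sum\omega(q_j^3).$$

The tilt symmetry (12) now closes the equations:

$$\partial_y\mathcal C=-\frac1t\Big[\frac k{12}+2{\sum}^*\overline{R_j}-\sum\omega(q_j^2)\Big]=\frac2t\Big(\mathcal E-\frac k{24}\Big).$$

Thus $\overline{R_k^2}=-2\partial_t^2F-(4/t)\,\partial_tF$. The term $-ky^2/2t$ in $F$ drops out of this combination. The law of (2) is continuous in $t$, so the moment bounds make $f$ and $\overline{R_k^2}$ continuous. Hence $f$ is twice continuously differentiable and the identity holds pointwise. This proves (15).

We now show that the variations are independent of size. With $L_k$ the Laguerre polynomial, define

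$$v_k=\frac1{2k^{3/2}}\int_0^\infty\!\lambda^{3/2}e^{-\lambda}L_k'(\lambda)^2\,d\lambda=\frac1{2k^{3/2}}\sum_{i=0}^{k-1}\binom{1/2}{i}^2\frac{\Gamma(k-i+\frac32)}{\Gamma(k-i)} .$$

The sum comes from expanding $L_k'$ in the polynomials $L_n^{(3/2)}$. It shows that $v_k>\frac12$ and that $v_k\to2/\pi$ as $k\to\infty$. For all $k$ and $t$,

$$v_k\sqrt w\le V\le e^{\sqrt{2w}}-1,\qquad\mathrm{var}[\ln\chi]\ge v_k\sqrt w .\tag{22}$$

At fixed $k$, the average over sample lengths, $V_{\rm av}=t^{-1}\int_0^tV\,dt'$, satisfies

$$\max\Big\{\tfrac23v_k\sqrt w,\ \frac w{12}\Big\}\le V_{\rm av}\le\tfrac23v_k\sqrt w+\frac w{12}.\tag{23}$$

For the upper bound in (22), use (14) with $p=2$ and $b=\sqrt{2J}\,e^{-\sqrt{2J}|y|}$, together with $(b+J)\ln(1+b/J)-b\le b^2/2J$.

For the lower bounds, write the variance in (8) as $\int(|\varphi'|^2+\varphi\cdot\mathsf A\varphi)\,dy$, where

$$v\cdot\mathsf Av=\sum_{j\ge1}(j/t)(v_{j+1}-v_j)^2 .$$

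Map the $j$th unit vector to $L_{j-1}(\lambda)$ in $L^2(e^{-\lambda}d\lambda)$. By the Laguerre recurrence, $\mathsf A$ becomes multiplication by $\lambda/t$, with the polynomials as a core. Given $\varphi(0)=v$, the infimum of the quadratic form on a half-line is $v\cdot\mathsf A^{1/2}v$.

Take $G=\chi$ or $G=\ln\chi$ in (8). In both cases $\mathrm E\,\partial_\varphi G=v_{k+1}-v_k$, where these $v_j$ are the components of $\varphi(0)$. The Cauchy–Schwarz (Cramér–Rao) inequality, optimized over $\varphi$, gives

$$\mathrm{var}[G]\ge\frac{\sqrt t}2\int_0^\infty\lambda^{-1/2}(L_k-L_{k-1})^2e^{-\lambda}d\lambda .$$

Since $\lambda L_k'=k(L_k-L_{k-1})$, this is the lower bound in (22).

To prove (23), set $y=0$, where $\omega(q_j)=0$. Let $\kappa_j=-\omega(q_j^2)$ and $\mathcal K=\sum_{j\le k}\kappa_j$. Then $\mathcal E=-\mathcal K/2-k^2/2t$, and (15) and (21) give

$$V=\frac w6+\frac1{k^2}\frac{d}{dt}\big(t^2\mathcal K\big).\tag{24}$$

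We bound $\kappa_j$ on both sides. The average of (11) is $e^{-\mu\sum v_j}\int\Theta(x)\psi(x+v)\,dx$, which is log-concave in $v$. Hence $\omega(q_j^2)\le\omega(q_j)^2$, and $\kappa_j\ge0$ in the limit.

Next take an even shift whose value at zero is the $j$th unit vector. Split $S_1=\pi_++\pi_-$ into its two half-line parts, and let $I$ be the quadratic form on one half-line. Expanding (11) to second order gives $\kappa_j=I-\mathrm E\pi_+^2$. By (8) and reflection symmetry,

$$2I=\mathrm E(\pi_++\pi_-)^2\le4\,\mathrm E\pi_+^2 .$$

So $\kappa_j\le I/2$, and optimizing the shift gives $\kappa_j\le\frac12(\mathsf A^{1/2})_{jj}$.

The relation $L_{j+1}'=L_j'-L_j$ implies $\frac d{d\lambda}\sum_{j<k}L_j^2e^{-\lambda}=-L_k'^2e^{-\lambda}$. One integration by parts then yields

$$0\le\mathcal K\le\frac1{2\sqrt t}\int_0^\infty\!\sqrt\lambda\sum_{j<k}L_j^2\,e^{-\lambda}d\lambda=\frac{2k^{3/2}v_k}{3\sqrt t}.$$

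Integrating (24) gives $V_{\rm av}=w/12+t\mathcal K/k^2$. Together with the lower bound in (22), this proves (23).

The bounds (23) determine $V_{\rm av}$ within a factor of two at every temperature and size, and they coincide asymptotically at both ends. Averaged over any fixed relative window of lengths, and uniformly in $k$,

$$V\simeq v_k\sqrt w\quad(w\to0),\qquad V\simeq w/6\quad(w\to\infty).$$

The first limit has the Hwa–Fisher form (1). To see this, use the free-energy density $\pi^2n^3/6+n^2/2$ of an array of line density $n$, taken to first order in the disorder [4]. It gives $|\tau|\simeq1/2\pi^2n$. At the centre of a large array, $n\simeq2/\pi\sqrt w$, so $V\simeq8|\tau|$. This conversion to $\tau$ is perturbative and is not used in any proof.

Finally, (22) shows that the glass is typically rigid at low temperature. The variable $\ln\chi$ is log-concave, so its density is at most $1/\sigma$, where $\sigma$ is its standard deviation [14]. Since $\overline\chi=1$, for $0<\delta<\sigma$ we have

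$$\mathrm P(\chi>\delta)\le\frac{1+\ln(\sigma/\delta)}{\sigma}.$$

As $\sigma^2\ge\sqrt w/2$, the distribution collapses onto zero when $w\to\infty$, uniformly in the size, while its mean stays equal to one.

**Conclusion.** For a vortex array between point contacts, the susceptibility fails to self-average at every temperature, and its variance obeys the exact sum rule (15). The linear onset, the peak at zero and the exponent $\alpha=1/2$ seen numerically in [3] all have proved counterparts here.

Our geometry and response differ from those of [3], so the amplitude $8$ should not be compared with the value $D=0.454(5)$ measured there. The sharp upper bound (23) is proved only after averaging over length. We have also not shown that $V$ converges as $k\to\infty$ at intermediate $w$. By (15), that question now concerns the mean free energy alone.
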